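# POINT-WISE DISSIPATION DOES NOT IMPLY INPUT-TO-STATE STABILITY: COUNTEREXAMPLES AND EXACT GROWTH THRESHOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We disprove the conjecture that a time-delay system is input-to-state stable whenever it has a Lyapunov–Krasovskii functional that dissipates in terms of the present state alone. The conjecture fails for a planar polynomial system with one discrete delay. We also determine exactly which growth bounds make it true. If the dissipation rate is $\alpha$ and the vector field grows at most like $F$, then all such systems are input-to-state stable if and only if $F(s)=o(\int_0^s\alpha)$. For quadratic dissipation the critical growth is cubic, while for global exponential stability it is linear. The counterexamples are built from functionals that resemble approximate predictors obtained by one step of successive approximation.

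## 1. Introduction

This paper concerns Input-to-State Stability (ISS, [13]) of the delay system

$$\dot x(t)=f(x_t,u(t)),\qquad x(t)\in\Re^n,\ u(t)\in\Re^m \tag{1.1}$$

where $x_t$ is the history of the state on $[t-1,t]$. Any other delay can be reduced to $1$ by rescaling time. Suppose that a functional $V$ satisfies

$$\alpha_1(|\phi(0)|)\le V(\phi)\le\alpha_2(\|\phi\|) \tag{1.2}$$

$$D^+V(\phi,f(\phi,u))\le-\alpha(|\phi(0)|)+\gamma(|u|) \tag{1.3}$$

with $\alpha_1,\alpha_2,\alpha,\gamma\in K_\infty$. The dissipation in (1.3) is called *point-wise*, because it involves only the present value $\phi(0)$. For $u=0$, Krasovskii's theorem [9] gives global asymptotic stability. Without delay, (1.2) and (1.3) are the usual Lyapunov conditions for ISS. Chaillet, Pepe, Mason and Chitour [5] asked whether the following statement holds, and it is listed among the open problems of the survey [2].

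**Conjecture:** *Inequalities (1.2), (1.3) imply that system (1.1) is ISS.*

Earlier work has approached the question in three ways.

- The hypothesis on $V$ can be strengthened. ISS holds if the dissipation involves the whole history or $V$ itself [8,12]. Point-wise dissipation suffices if $V$ decreases whenever $V$ is large compared with the input [6]. By a recent result [11], it also suffices if the same functional establishes uniform global stability.
- The conclusion can be weakened. Inequalities (1.2), (1.3) imply integral ISS [1].
- Growth can be restricted, as in [3,5,10]. In particular, quadratic bounds on $V$ and quadratic point-wise dissipation give Global Exponential Stability (GES) if $f$ is globally Lipschitz [4] or has one-sided linear growth [3]. These works leave open whether any growth restriction is needed.

Our construction resembles an idea from a different problem, the compensation of input delays. Karafyllis [7] replaces the exact predictor of a system $\dot x=f(x,u)$ by finitely many iterates of the operator

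$$(Px)(t)=x(0)+\int_0^tf(x(s),u(s))\,ds \tag{1.4}$$

and makes a state variable track this approximate predictor through a dynamic law. Our functionals can be read as applying a single iterate of (1.4) to the recorded history. The result changes at a rate determined by the present state, even when the history does not solve the model. This is the form of dissipation required in (1.3). A system that copies the prediction into its state during short bursts can then store a large value in its history while dissipating very little. We obtain the following results.

- The conjecture is false, even for a planar polynomial system with one discrete delay (Theorem 4.1).
- A necessary and sufficient condition is given for a growth bound on $f$ to make the conjecture true. A second such condition covers ISS for small inputs (Theorem 2.3).
- The corresponding statement for GES is also false, and linear growth is the exact threshold (Theorem 2.4).

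Section 2 states the thresholds and proves that they are sufficient. Section 3 constructs the systems that show necessity. Section 4 presents the polynomial example, and Section 5 concludes. A differentiation rule is proved in the Appendix.

**Notations**

* $|x|$ is the maximum norm of a vector and $x'$ is its transpose. For $a\in\Re$ we set $a^+=\max\{a,0\}$, $a^-=\max\{-a,0\}$ and $\mathrm{sat}(a)=\max\{-1,\min\{a,1\}\}$.
* $X=C^0([-1,0];\Re^n)$ has the norm $\|\phi\|=\max_\theta|\phi(\theta)|$, and $x_t(\theta)=x(t+\theta)$.
* $K$, $K_\infty$ and $KL$ are the usual classes of comparison functions. For functions of $s$, the symbols $o(\cdot)$ and $O(\cdot)$ refer to $s\to+\infty$.
* For $\phi\in X$, $w\in\Re^n$ and $h\in(0,1)$, let $\phi_h(\theta)=\phi(\theta+h)$ for $\theta\le-h$ and $\phi_h(\theta)=\phi(0)+(\theta+h)w$ for $\theta\ge-h$. Driver's derivative is $D^+V(\phi,w)=\limsup_{h\to0^+}h^{-1}(V(\phi_h)-V(\phi))$. We omit the arguments when $w=f(\phi,u)$. For $b:\Re^n\to\Re$, $D^+b(x,w)$ is the upper right directional derivative.
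* System (1.1) is *ISS* if there exist $\sigma\in KL$ and $\mu\in K_\infty$ such that $|x(t)|\le\sigma(\|x_0\|,t)+\mu(\|u\|_\infty)$ for all $t\ge0$, all $x_0\in X$ and all bounded measurable inputs. It is *ISS for small inputs* if, for some $d>0$, such an estimate holds whenever $\|u\|_\infty\le d$. A system without input is *GES* if $|x(t)|\le Me^{-\omega t}\|x_0\|$ for some $M,\omega>0$ and all solutions.

In all that follows, $f:X\times\Re^m\to\Re^n$ is Lipschitz on bounded sets and $f(0,0)=0$. Solutions are therefore unique and can be continued as long as they remain bounded.

## 2. Exact Growth Thresholds

Fix a locally Lipschitz $\alpha\in K_\infty$ and a locally Lipschitz, non-decreasing $F:[0,\infty)\to[0,\infty)$. Define

$$A(s):=\int_0^s\alpha(\tau)\,d\tau \tag{2.1}$$

Since $\alpha$ is unbounded, $s=o(A(s))$. We consider two hypotheses.

**(H1)** Inequalities (1.2), (1.3) hold for all $(\phi,u)$, with the given $\alpha$, some $\alpha_1,\alpha_2,\gamma\in K_\infty$ and some $V:X\to\Re$ that is Lipschitz on bounded sets.

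**(H2)** There exist $L\ge0$ and $\rho\in K_\infty$ such that $|f(\phi,u)|\le F(\|\phi\|)+L\|\phi\|$ whenever $\|\phi\|\ge\rho(|u|)$.

Every system (1.1) satisfies (H2) for some $F$, so (H2) serves only to classify systems by their growth. We need one known result.

**Theorem 2.1 (see [8,12] and the survey [2]):** *Let $U:X\to\Re$ be Lipschitz on bounded sets. Suppose that there exist $\beta_1,\beta_2,\zeta\in K_\infty$ and $\beta_3\in K$ such that $\beta_1(\|\phi\|)\le U(\phi)\le\beta_2(\|\phi\|)$, and such that $D^+U\le-\beta_3(\|\phi\|)$ whenever $\|\phi\|\ge\zeta(|u|)$. Then (1.1) is ISS.*

All our functionals come from one construction. Let $b,g:\Re^n\to\Re$ be locally Lipschitz, let $\lambda\ge0$ and let $c\in\Re^n$. Define

$$p_\theta(\phi):=e^{\lambda\theta}b(\phi(\theta))+\int_\theta^0\big(g(\phi(s))+c'\phi(0)\big)ds,\qquad B(\phi):=\max_{-1\le\theta\le0}p_\theta(\phi) \tag{2.2}$$

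The number $p_\theta(x_t)$ is an approximate prediction of $b(x(t))$ from the time $t+\theta$. The term with $g$ is one step of (1.4), the term with $c$ is such a step with a frozen rate, and $\lambda$ is a discount. We call $B$ the *predictor envelope*, and we call $\theta$ *active* if $p_\theta(\phi)=B(\phi)$. Taking $\theta=0$ shows that $B(\phi)\ge b(\phi(0))$.

**Proposition 2.2:** *The functional $B$ is Lipschitz on bounded sets. For every $\phi\in X$ and $w\in\Re^n$, at least one of the following holds.*

**(i)** *For some active $\theta$,*

$$D^+B(\phi,w)\le R_\theta:=-\lambda e^{\lambda\theta}b(\phi(\theta))+g(\phi(0))+c'\phi(0)-\theta c'w$$

**(ii)** *$B(\phi)=b(\phi(0))$ and $D^+B(\phi,w)\le D^+b(\phi(0),w)$.*

The proof is in the Appendix. When $c=0$, the bound in (i) does not depend on $w$. The state may therefore move at any speed while $b(x(t))$ lies below the envelope.

**Theorem 2.3:**

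**(a)** *All systems satisfying (H1), (H2) are ISS if and only if $F(s)=o(A(s))$.*

**(b)** *All systems satisfying (H1), (H2) are ISS for small inputs if and only if $F(s)=O(A(s))$.*

**Remarks on Theorem 2.3:** A burst that climbs to height $s$ at speed $F(s)$ dissipates the amount $A(s)/F(s)$. A bounded input can supply a bounded amount per unit time. Part (a) says that ISS is guaranteed exactly when the cost of a burst tends to infinity with its height. For $\alpha(s)=s^p$ and $F(s)=s^q$ with $p,q\ge1$, the conjecture holds if and only if $q<p+1$.

The sufficiency proof adds to $V$ a function of an exponentially weighted maximum. This device is taken from [3,10], which contain the closest earlier sufficient conditions. What is new here is the exact form of the conditions and their necessity.

**Proof of Theorem 2.3:** Necessity is Corollary 3.2 below. For sufficiency, assume $F=O(A)$ and set $F_1(s):=1+F(s)+Ls$. Then $F_1=O(A)$, and $F_1=o(A)$ if $F=o(A)$. Define

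$$W(\phi):=\max_{-1\le\theta\le0}e^\theta A(|\phi(\theta)|),\qquad\kappa(v):=\frac1{2F_1(A^{-1}(ev))},\qquad U:=V+\int_0^W\kappa(v)\,dv$$

We have $A(\|\phi\|)/e\le W(\phi)\le A(\|\phi\|)$. Hence

$$\kappa(W(\phi))\,F_1(\|\phi\|)\le1/2 \tag{2.3}$$

With $s=A^{-1}(ev)$ we have $v\kappa(v)=A(s)/(2eF_1(s))$. Thus $\liminf_{v\to\infty}v\kappa(v)>0$, and $v\kappa(v)\to\infty$ if $F=o(A)$. In particular $\int_0^\infty\kappa=\infty$, so $U$ is bounded above and below by $K_\infty$ functions of $\|\phi\|$. It is also Lipschitz on bounded sets.

Apply Proposition 2.2 to $W$. In case (i) we have $D^+W\le-W$, so

$$D^+U\le-W\kappa(W)+\gamma(|u|)$$

In case (ii) we have $W=A(|\phi(0)|)$ and $D^+W\le\alpha(|\phi(0)|)\,|f(\phi,u)|$. If $\|\phi\|\ge\rho(|u|)$, then (H2) and (2.3) give $\kappa(W)D^+W\le\alpha(|\phi(0)|)/2$. Otherwise $\kappa(W)D^+W\le\alpha(\rho(|u|))M(|u|)$, where $M$ is a continuous non-decreasing function such that $|f(\phi,u)|\le M(s)$ for $\|\phi\|\le\rho(s)$, $|u|\le s$.

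In all cases, with $\tilde\gamma(s):=\gamma(s)+\alpha(\rho(s))M(s)$,

$$D^+U\le-\min\Big\{W\kappa(W),\ \tfrac12\alpha(A^{-1}(W))\Big\}+\tilde\gamma(|u|) \tag{2.4}$$

The minimum is a continuous function of $W$, positive for $W>0$ and bounded away from zero at infinity. It tends to infinity if $F=o(A)$. Consequently $D^+U\le-2\beta_3(\|\phi\|)+\tilde\gamma(|u|)$ for some $\beta_3\in K$, and we may take $\beta_3\in K_\infty$ if $F=o(A)$.

For (a), apply Theorem 2.1 with $\zeta=\beta_3^{-1}\circ\tilde\gamma$. For (b), choose $d>0$ with $\tilde\gamma(d)<\sup\beta_3$ and saturate each input component at the level $d$. Theorem 2.1 applies to the saturated system with any $\zeta\in K_\infty$ that equals $\beta_3^{-1}\circ\tilde\gamma$ on $[0,d]$. ◁

For exponential stability, (H1) is replaced by its quadratic version.

**(H3)** The system has no input. There exist $a_1,a_2,a_3>0$ and a functional $V$, Lipschitz on bounded sets, such that $a_1|\phi(0)|^2\le V(\phi)\le a_2\|\phi\|^2$ and $D^+V\le-a_3|\phi(0)|^2$.

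**Theorem 2.4:** *All systems satisfying (H2), (H3) are GES if and only if $F(s)=O(s)$.*

**Proof:** Necessity is Proposition 3.4 below. Sufficiency is known [3], and we recall the argument. If $F(s)=O(s)$, then $|f(\phi)|\le L_1\|\phi\|$ on $X$ for some $L_1$. Let $W(\phi):=\max_\theta e^\theta|\phi(\theta)|^2$. By Proposition 2.2, either $D^+W\le-W$, or $W=|\phi(0)|^2$ and $D^+W\le4L_1W$. With $\varepsilon=a_3/(1+4L_1)$, the functional $U=V+\varepsilon W$ satisfies

$$D^+U\le-\varepsilon W,\qquad\varepsilon W\le U\le(ea_2+\varepsilon)W$$

Hence $U(x_t)$ decays exponentially, and GES follows. ◁

## 3. Counterexamples

Define

$$\beta(s):=2\int_0^{3s}\frac{\alpha(\tau)}{\tau}\,d\tau$$

Because $\alpha$ is locally Lipschitz, $\beta$ is a locally Lipschitz $K_\infty$ function. It is continuously differentiable for $s>0$, and

$$\beta(s)\ge2\alpha(s),\qquad s\beta'(s)=2\alpha(3s)\ge2\alpha(s) \tag{3.1}$$

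Let the state be $x=(y,z)\in\Re^2$, with histories $\phi=(\phi_1,\phi_2)$. Consider the model $\frac d{dt}\beta(|y|)=\alpha(|z|)-\alpha(|y|)$. One step of successive approximation gives the predictor envelope

$$B(\phi):=\max_{-1\le\theta\le0}\Big\{\beta(|\phi_1(\theta)|)+\int_\theta^0\big(\alpha(|\phi_2(s)|)-\alpha(|\phi_1(s)|)\big)ds\Big\} \tag{3.2}$$

Our system has a scalar input and is given by

$$\begin{aligned}\dot y&=-y+F(\|x_t\|)\Big[\chi\,\mathrm{sat}\Big(\|x_t\|\big(B(x_t)-\beta(|y|)\big)\Big)-(1-\chi)\,\mathrm{sat}(y)\Big]\\ \dot z&=-z+u\end{aligned} \tag{3.3}$$

where $\chi:=\min\{1,\|x_t\|\,u^-\}$. When $\chi=1$, the variable $y$ rises towards its predicted value. When $\chi=0$, it is driven towards zero.

The right-hand side of (3.3) is Lipschitz on bounded sets and vanishes at the origin. It satisfies (H2) with $L=2$ and $\rho(s)=s$.

**Proposition 3.1:** *System (3.3) satisfies (H1) with a functional such that $V(\phi)\ge\alpha(\|\phi\|)$. For $u=0$ its solutions satisfy $|x(t)|\le e^{-t}|x(0)|$. Moreover, let $d>0$ and*

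$$S_d:=\{H>0:\ 24A(H)\le\alpha(d/2)F(H)\}$$

**(a)** *For every sufficiently large $H\in S_d$, there is a solution with $\|u\|_\infty\le d$ and $\limsup_{t\to\infty}|x(t)|\ge H$.*

**(b)** *If $S_d$ contains a half-line, there is an unbounded solution with $\|u\|_\infty\le d$.*

**Proof:** For $u=0$ we have $\chi=0$, which gives the exponential estimate. The rest of the proof has three steps.

*Step 1: the functional.* Write $(y,z)=\phi(0)$. We claim that

$$D^+B\le\alpha(|z|)-\alpha(|y|) \tag{3.4}$$

In case (i) of Proposition 2.2 this is immediate. In case (ii) we have $B=\beta(|y|)$, so $\dot y=-y-F(\|\phi\|)(1-\chi)\,\mathrm{sat}(y)$. If $y\ne0$, then (3.1) gives $D^+B\le-|y|\beta'(|y|)\le-2\alpha(|y|)$. If $y=0$, then $\dot y=0$ and $D^+B\le0$. This proves (3.4).

Next define

$$Z(\phi):=\max_{-1\le\theta\le0}\Big\{\beta(|\phi_2(\theta)|)-\int_\theta^0\alpha(|\phi_2(s)|)\,ds\Big\},\qquad\gamma_0(s):=s\sup_{0<\tau\le2s}\beta'(\tau)$$

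With $\gamma_0(0)=0$, we have $\gamma_0\in K_\infty$. We claim that

$$D^+Z\le-\alpha(|z|)+\gamma_0(|u|) \tag{3.5}$$

Again only case (ii) needs checking. If $z=0$, then $D^+Z\le\gamma_0(|u|)$. If $z\ne0$, then $D^+Z\le\beta'(|z|)(|u|-|z|)$. By (3.1), this is at most $-\alpha(|z|)$ when $|z|\ge2|u|$, and at most $-2\alpha(|z|)+\gamma_0(|u|)$ otherwise.

Set $V:=B+2Z$. Inequalities (3.4), (3.5) give

$$D^+V\le-\alpha(|y|)-\alpha(|z|)+2\gamma_0(|u|)\le-\alpha(|\phi(0)|)+2\gamma_0(|u|)$$

Evaluating (3.2) at a point where $|\phi_1|$ is maximal gives $B\ge\beta(\|\phi_1\|)-\alpha(\|\phi_1\|)\ge\alpha(\|\phi_1\|)$. In the same way $Z\ge\alpha(\|\phi_2\|)$. Therefore

$$\alpha(\|\phi\|)\le V(\phi)\le3\beta(\|\phi\|)+\alpha(\|\phi\|)$$

and (H1) holds.

*Step 2: one burst.* Put $\varepsilon:=\alpha(d/2)/8$. Since $s=o(A(s))$, every sufficiently large $H\in S_d$ satisfies

$$Hd\ge1,\qquad H\varepsilon>1,\qquad A(H)\ge\int_0^1\frac{\alpha(s)}s\,ds,\qquad F(H)>80H \tag{3.6}$$

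Fix such an $H$ and define

$$G(H):=\min\big\{2H,\ A^{-1}(2A(H)),\ \beta^{-1}(\beta(H)+\varepsilon)\big\}>H$$

Let $H_*\in[H,G(H)]$. Suppose that $y(t_0)=H$ and $z(t_0)\in[d/2,d]$. We construct an input with $|u|=d$ and a time $t_2\in[t_0+1/2,t_0+1]$ such that

$$y(t_2)=H_*,\qquad z(t_2)\in[d/2,d] \tag{3.7}$$

Note that $\|x_t\|\ge H$ for $t\in[t_0,t_0+1]$, and hence $F(\|x_t\|)\ge F(H)$.

First apply $u=d$ until $t_1:=t_0+1/2$. Then $\chi=0$, the variable $y$ stays positive, and $\dot y\le-F(H)\,\mathrm{sat}(y)$. Changing variables and using (3.6), we get

$$\int_{t_0}^{t_1}\alpha(y)\,dt\le\frac1{F(H)}\int_0^H\frac{\alpha(s)}{\mathrm{sat}(s)}\,ds\le\frac{2A(H)}{F(H)} \tag{3.8}$$

Meanwhile $z$ stays in $[d/2,d]$, and

$$\int_{t_0}^{t_1}\alpha(z)\,dt\ge4\varepsilon,\qquad z(t_1)\ge d-\tfrac d2e^{-1/2}>0.6\,d \tag{3.9}$$

The condition $H\in S_d$ means $6A(H)/F(H)\le2\varepsilon$. Taking $\theta=-1/2$ in (3.2) therefore gives $B(x_{t_1})\ge\beta(H)+2\varepsilon$. Thus the strict inequalities

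$$y(t)<H_*,\qquad B(x_t)-\beta(y(t))>1/H,\qquad t<t_1+1/20 \tag{3.10}$$

hold at $t=t_1$.

Now apply $u=-d$, and let $t_2$ be the first time at which one of the inequalities (3.10) fails. On $[t_1,t_2]$ we have $\chi=1$, and the first saturation in (3.3) equals $1$. Hence $\dot y\ge F(H)-2H\ge F(H)/2$. It follows that

$$t_2-t_1\le\frac{4H}{F(H)}<\frac1{20},\qquad\int_{t_1}^{t_2}\alpha(y)\,dt\le\frac{2A(H_*)}{F(H)}\le\frac{4A(H)}{F(H)} \tag{3.11}$$

Take $\theta=t_0-t_2$ in (3.2). By (3.8), (3.9) and (3.11),

$$B(x_{t_2})\ge\beta(H)+4\varepsilon-\frac{6A(H)}{F(H)}\ge\beta(H)+2\varepsilon\ge\beta(H_*)+\varepsilon$$

Since $\varepsilon>1/H$, the second and third inequalities in (3.10) still hold at $t_2$. Therefore $y(t_2)=H_*$. On $[t_1,t_2]$ the variable $z$ decreases by at most $2d/20$, so (3.9) gives $z(t_2)\in[d/2,d]$. This proves (3.7).

*Step 3: repetition.* Start from the constant history $(H,d)$ and repeat Step 2. Each repetition lasts at least $1/2$, so this defines a piecewise constant input and a solution on $[0,\infty)$. Choosing $H_*=H$ every time proves (a). If $S_d$ contains a half-line, we may use the successive levels $H,G(H),G(G(H)),\dots$. They tend to infinity because $G$ is continuous and $G(s)>s$ for $s>0$. This proves (b). ◁

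**Corollary 3.2:** *The conditions in Theorem 2.3 are necessary.*

**Proof:** If $F\ne o(A)$, then $S_d$ is unbounded for sufficiently large $d$. If $F\ne O(A)$, then $S_d$ is unbounded for every $d>0$. An ISS estimate valid for $\|u\|_\infty\le d$ would give $\limsup_{t\to\infty}|x(t)|\le\mu(d)$ for all initial conditions. When $S_d$ is unbounded, this contradicts Proposition 3.1(a). ◁

**Example 3.3:** Take $\alpha(s)=s^2$. Then $\beta(s)=9s^2$, and Step 1 gives

$$\|\phi\|^2\le V(\phi)\le28\|\phi\|^2,\qquad D^+V\le-|\phi(0)|^2+72u^2$$

For $F(s)=s^3$, a bounded input produces an unbounded solution. For $F(s)=s^4$, inputs of arbitrarily small amplitude do so, from suitable initial conditions. Thus the conjecture remains false if one adds coercivity of $V$, quadratic bounds and GES of the unforced system. ◁

For exponential stability, the bursts must reproduce themselves without an input. A scalar system is enough. Define

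$$E(\phi):=\max_{-1\le\theta\le0}\Big\{\phi(\theta)^2-\frac12\int_\theta^0\phi(s)^2ds\Big\},\qquad\Gamma(s):=\frac{F(s)}{2(1+s)}$$

and consider the tracking law

$$\dot x(t)=-x(t)+\Gamma(\|x_t\|)\Big(\min\big\{|x(t-1)|,\sqrt{E(x_t)}\big\}-x(t)\Big) \tag{3.12}$$

**Proposition 3.4:** *System (3.12) satisfies (H2), and it satisfies (H3) with $V=E$. If $F(s)\ne O(s)$, then for every integer $N\ge1$ it has a nonzero solution with $x(N)\ge\|x_0\|/2$. In particular, it is not GES.*

**Proof:** We have $\|\phi\|^2/2\le E(\phi)\le\|\phi\|^2$ and $|E(\phi)-E(\psi)|\le\frac32(\|\phi\|+\|\psi\|)\|\phi-\psi\|$. Hence $\sqrt E$ is globally Lipschitz, and the right-hand side of (3.12) is Lipschitz on bounded sets. Hypothesis (H2) holds with $L=1$. If $E(\phi)=\phi(0)^2$, the minimum in (3.12) is at most $|\phi(0)|$, so $\phi(0)f(\phi)\le-\phi(0)^2$. Proposition 2.2 now gives $D^+E\le-\phi(0)^2/2$, which is (H3).

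Let $\delta:=1/(10N)$ and $\eta:=\delta/N$. Choose $\Gamma_0>0$ with

$$\Gamma_0^{-1}+e^{-\Gamma_0\eta}\le\eta \tag{3.13}$$

On $[H/2,H]$ we have $\Gamma\ge F(H/2)/(2+2H)$. Since $F(s)\ne O(s)$, we can choose $H>0$ so that $\Gamma\ge\Gamma_0$ on this interval.

Put $v:=x/H$, and let $q(t)$ be the minimum in (3.12) divided by $H$. Then $\dot v=-v+\Gamma\,(q-v)$. Choose a continuous initial history for $v$ with values in $[0,1]$, equal to $0$ on $[-1,-2\delta]$ and to $1$ on $[-\delta,0]$. Because $0\le q(t)\le|v(t-1)|$, the solution exists for all time and $0\le v\le1$. We prove by induction that, for $k=0,\dots,N$,

$$v\le k\eta\ \text{ on }[k-1+k\eta,\,k-2\delta],\qquad v\ge1-5k\delta\ \text{ on }[k-\delta+k\eta,\,k] \tag{3.14}$$

This holds for $k=0$. Assume it for some $k<N$, and put $\ell:=1-5k\delta\ge1/2$. Since $v(k)\ge1/2$, we have $\Gamma(\|x_t\|)\ge\Gamma_0$ on $[k,k+1]$.

On $[k+k\eta,k+1-2\delta]$ we have $q\le k\eta$. After a time $\eta$ in this interval, $v\le k\eta+e^{-\Gamma_0\eta}\le(k+1)\eta$. This is the first inequality of (3.14) for $k+1$.

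Now let $t\in[k+1-\delta+k\eta,k+1]$. The window $[t-1,t]$ contains $[k+\delta,k+1-2\delta]$, where $v\le\delta$. Hence $\int_{t-1}^tv^2\le4\delta$. Also $v(t-1)\ge\ell$. Taking $\theta=-1$ in the definition of $E$ gives

$$E(x_t)/H^2\ge\ell^2-2\delta\ge(\ell-4\delta)^2$$

where we used $\ell\ge1/2$ and $\delta\le1/10$. Thus $q(t)\ge\ell-4\delta$. The deficit $\Delta:=\ell-4\delta-v$ is at most $1$ and satisfies $\dot\Delta\le1-\Gamma_0\Delta$ while it is positive. By (3.13), it is at most $\eta\le\delta$ after a time $\eta$. This is the second inequality of (3.14) for $k+1$.

For $k=N$, (3.14) gives $v(N)\ge1/2$. ◁

## 4. Illustrating Example

The vector fields of Section 3 depend on the entire history. In the next example only the functional does. Write $y_d(t):=y(t-1)$ and consider the polynomial system

$$\begin{aligned}\dot y&=-y-u^2y^5+(1-u)^2\,y\,y_d^4\,\big(y_d^2+z-y^2\big)\\ \dot z&=-\tfrac14z-\tfrac1{24}y^2+u^2\end{aligned} \tag{4.1}$$

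The quantity $y_d^2+z$ is a one-step prediction of $y^2$ with the frozen rate $z$. The last term of the first equation makes $y^2$ track this prediction. Define

$$B(\phi):=\max_{-1\le\theta\le0}\big\{\phi_1(\theta)^2-\theta\,\phi_2(0)\big\},\qquad V(\phi):=\max\{B(\phi)+\phi_2(0),\,-\phi_2(0)\}+4\phi_2(0)^+ \tag{4.2}$$

**Theorem 4.1:** *The functional $V$ is Lipschitz on bounded sets. For all $\phi\in X$ and $u\in\Re$, with $(y,z)=\phi(0)$,*

$$\max\{y^2/2,\,|z|\}\le V(\phi)\le\|\phi\|^2+6\|\phi\|,\qquad D^+V\le-\tfrac1{24}\big(y^2+|z|\big)+6u^2 \tag{4.3}$$

*Hence (1.2), (1.3) hold with $\alpha(s)=\min\{s,s^2\}/24$. Nevertheless, system (4.1) has an unbounded solution for an input with values in $\{0,1\}$.*

**Proof:** Put $Y:=y^2$ and $Y_d:=y_d^2$. Then

$$\dot Y=-2Y-2u^2Y^3+2(1-u)^2\,Y\,Y_d^2\,(Y_d+z-Y) \tag{4.4}$$

*Step 1: the inequalities (4.3).* The Lipschitz property follows from Proposition 2.2. We have $Y\le B\le\|\phi\|^2+z^+$. The maximum in the definition of $V$ is at least $B/2$ and at least $-z$. These facts give the bounds on $V$.

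The derivative of that maximum is at most the largest derivative of a term that attains it. Suppose first that $B+z\ge-z$. In case (i) of Proposition 2.2, since $1\le1-\theta\le2$,

$$D^+(B+z)\le z+(1-\theta)\dot z\le\tfrac34z^+-\tfrac12z^--\tfrac1{24}Y+2u^2$$

In case (ii) we have $Y=B\ge Y_d+z$, so (4.4) gives $\dot Y\le-2Y$. The assumption $B+z\ge-z$ gives $Y\ge2z^-$. Therefore

$$D^+(B+z)\le-2Y+\tfrac14z^--\tfrac1{24}Y+u^2\le-\tfrac12z^--\tfrac1{24}Y+u^2$$

Suppose next that $-z\ge B+z$. Then $z\le0$ and $Y\le B\le2z^-$, so

$$-\dot z\le-\tfrac14z^-+\tfrac1{24}Y\le-\tfrac1{12}z^--\tfrac1{24}Y$$

In every case, the derivative of the maximum is at most $\frac34z^+-\frac1{12}z^--\frac1{24}Y+2u^2$. Adding the inequality $D^+(4z^+)\le-z^++4u^2$ proves (4.3).

*Step 2: the unbounded solution.* Let $\delta_k:=k^{-3/2}$. Since $\delta_{k+1}-\delta_{k+2}\ge\frac32(k+2)^{-5/2}$, there is an integer $N\ge16$ such that

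$$\frac{4+2\ln(k+2)}{k^3}\le\delta_{k+1}-\delta_{k+2},\qquad\forall k\ge N \tag{4.5}$$

By time invariance we may start at $t=N$. Take the constant history $(\sqrt N,4)$. Let $u=0$ on the intervals $I_k:=[k-\delta_k,k]$ for $k>N$, and let $u=1$ elsewhere. Since $\dot z\le1-z/4$, we have $z\le4$ at all times. We prove by induction that, for all $k\ge N$,

$$k\le Y\le4k\ \text{ on }[k-\delta_{k+1},\,k],\qquad z(k)\ge3 \tag{4.6}$$

This holds for $k=N$. Assume it for some $k\ge N$.

On $[k,k+1-\delta_{k+1}]$, equation (4.4) reads $\dot Y=-2Y-2Y^3$. Thus $Y$ decreases, and its integral over this interval is at most

$$\int_0^\infty\frac{dY}{2+2Y^2}=\frac\pi4<1$$

Moreover $Y\ge e^{-4}$ on this interval, because $Y(k)\ge1$ and $\dot Y\ge-4Y$ when $Y\le1$.

On $I_{k+1}$ we have $k\le Y_d\le4k$ and

$$\dot Y=2Y\big[Y_d^2(Y_d+z-Y)-1\big] \tag{4.7}$$

Since $Y_d+z\le4k+4$, it follows that $Y\le4(k+1)$. Hence the solution exists on $[k,k+1]$, and

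$$\int_k^{k+1}Y\,dt\le1+4(k+1)\delta_{k+1}\le2$$

The equation for $z$ then gives

$$4-z(t)\le e^{-(t-k)/4}+\tfrac1{12}+\delta_{k+1},\qquad t\in[k,k+1]$$

As $\delta_{k+1}<0.02$ and $e^{-1/4}<0.78$, we get $z\ge2$ on $[k,k+1]$ and $z(k+1)\ge3$.

It remains to prove the lower bound on $Y$. Whenever $t\in I_{k+1}$ and $Y\le k+1$, equation (4.7) yields

$$\dot Y\ge2Y\big[k^2(k+2-Y)-1\big]\ge k^2\,Y\,(k+2-Y)>0$$

The time that $Y$ needs to reach $k+1$ is therefore at most

$$\int_{e^{-4}}^{k+1}\frac{dY}{k^2Y(k+2-Y)}\le\frac{4+2\ln(k+2)}{k^3}$$

and $Y$ cannot fall below $k+1$ during the rest of $I_{k+1}$. By (4.5), $Y\ge k+1$ on $[k+1-\delta_{k+2},k+1]$. This completes the induction.

In particular $y(k)\ge\sqrt k$ for all $k\ge N$, so the solution is unbounded. ◁

## 5. Concluding Remarks

Point-wise dissipation does not imply ISS, and its quadratic version does not imply GES. A delay system can keep a large value in its history by renewing it in short bursts, and the envelope of one-step approximate predictors provides a functional that dissipates very little during such bursts. Comparing the cost of a burst with what the input can supply gives exact thresholds: $F=o(A)$ for ISS and $F=O(A)$ for ISS for small inputs. For GES under quadratic bounds, the threshold is $F(s)=O(s)$.

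These thresholds are exact for classes of systems defined by a growth bound. They do not exclude positive results based on other structure, such as those of [6,11]. In particular, the input enters our examples nonlinearly, and we have not determined whether the same thresholds are necessary when it enters additively.

## Appendix

**Proof of Proposition 2.2:** The functionals $p_\theta$ are Lipschitz on bounded sets, uniformly in $\theta$. Hence so is their maximum $B$.

Fix $\phi$ and $w$. Every point of $[-1,0]$ has the form $\theta-h$ with $\theta\in[-1+h,0]$, or the form $\tau-h$ with $\tau\in[0,h]$. For points of the first kind, uniformly in $\theta$ as $h\to0^+$,

$$\begin{aligned}p_{\theta-h}(\phi_h)&=e^{\lambda(\theta-h)}b(\phi(\theta))+\int_\theta^0g(\phi(s))\,ds+\int_0^hg(\phi(0)+sw)\,ds+(h-\theta)\,c'(\phi(0)+hw)\\&=p_\theta(\phi)+hR_\theta+O(h^2)\end{aligned} \tag{A1}$$

For points of the second kind, uniformly in $\tau$,

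$$\begin{aligned}p_{\tau-h}(\phi_h)&=e^{-\lambda(h-\tau)}b(\phi(0)+\tau w)+\int_\tau^hg(\phi(0)+sw)\,ds+(h-\tau)\,c'(\phi(0)+hw)\\&\le b(\phi(0))+\tau D^+b(\phi(0),w)+(h-\tau)R_0+o(h)\end{aligned} \tag{A2}$$

Choose $h_j\to0^+$ along which the upper limit defining $D^+B(\phi,w)$ is attained, and choose an active point for each $\phi_{h_j}$. After passing to a subsequence, these points are all of one kind. Note that $B(\phi_{h_j})\to B(\phi)$, because $\phi_{h_j}\to\phi$ uniformly.

If the points are $\theta_j-h_j$, we may assume that $\theta_j\to\theta$. Letting $j\to\infty$ in (A1) shows that $\theta$ is active for $\phi$. Since $p_{\theta_j}(\phi)\le B(\phi)$, (A1) also gives $D^+B(\phi,w)\le R_\theta$. This is (i).

If the points are of the second kind, (A2) gives $B(\phi)\le b(\phi(0))$ in the limit. Hence $0$ is active, and (A2) yields

$$D^+B(\phi,w)\le\max\{R_0,\ D^+b(\phi(0),w)\}$$

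So either (i) holds with $\theta=0$, or (ii) holds. ◁
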